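# Charge bounds and non-spherical BPS monopoles in inhomogeneous Yang-Mills-Higgs models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bogomol'nyi-Prasad-Sommerfield (BPS) monopoles in the $\mathrm{SU}(2)$ model with permeability $M=f(x)/|\phi|^\alpha$, where $\alpha>1$ and $f\sim r^\beta$ at the origin. The Higgs field may have finitely many zeros, and no symmetry is assumed. For $\alpha>9/8$ we prove that the whole charge of a regular monopole sits at the origin and obeys $Q\le(\beta+1)^2/[8(\alpha-1)]$. If in addition $\alpha>1+(\beta+1)^2/8$, every BPS solution is Abelian. This parabola was known to bound the spherical solutions for $f=r^\beta$. For $\beta\ge0$ we show that it is the exact existence threshold for monopoles of any shape and charge, in a broad class of radial media. On the line $\alpha=2$ the rational map ansatz becomes exact, and for $f=r^\beta$ it contains every monopole that is smooth away from the origin. We obtain a necessary and sufficient condition for such monopoles to exist in each charge sector, construct non-spherical multimonopoles, and find that the largest charge grows like $(\beta+1)^2$.

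## I. Introduction

Non-canonical kinetic terms can change the size and shape of a topological defect while leaving its topology intact [1]. For the 't Hooft-Polyakov monopole [2,3], a useful class of such terms consists of couplings that depend on the Higgs field and preserve the BPS structure [4–6].

These couplings produce many new profiles. Small and hollow monopoles were found in [7] for the permeability $|\phi|^{-\alpha}$, where an expansion about the origin required $\alpha\le9/8$. Monopoles with an internal modulus appear in [8]. A coupling that vanishes with the scalar field can also give Dirac monopoles a finite mass [9].

Explicit dependence on position is another way to deform BPS solitons. It has been studied for vortices [10], kinks [11] and monopoles [12]. For a permeability independent of the Higgs field, the BPS equation is the Bogomol'nyi equation of a conformally flat metric, whose spherical solutions were analyzed in [13].

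Silva and Mohammadi [14] combined the two effects through $M=r^\beta/|\phi|^\alpha$ and found the admissible domain

$$
\beta>-1,\qquad \alpha\le1+\frac{(\beta+1)^2}{8}. \tag{1}
$$

The revised version of their paper proves, by a phase-plane analysis, that (1) is necessary and sufficient for spherical monopoles. That analysis uses the scaling symmetry of the pure power law and is restricted to the hedgehog ansatz. It leaves open whether other monopoles exist beyond the parabola, and which charges exist below it.

Here we address both questions for $\alpha>1$, the range in which the parabola is a restriction. We show that it is the $Q=1$ case of a charge bound that requires no symmetry, and that it is attained in general radial media. On the line $\alpha=2$ we characterize the charges that occur, using the rational map ansatz. In the canonical model this ansatz is only an approximation for $\mathrm{SU}(2)$ multimonopoles [15–17], whereas here it is exact. Our estimates adapt tools from minimal surfaces and harmonic maps: the stability inequality implied by a positive solution [18], its combination with a Bochner formula [19], and the bound of energy by degree [20].

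Section II introduces the model and states the results valid in general media. Section III applies them to the power law and treats the line $\alpha=2$. We conclude in Sec. IV. The proofs are completed in Appendices A–C.

## II. The model

We use isovector notation, with unit gauge coupling and vacuum value:

$$
D_i\phi=\partial_i\phi+A_i\times\phi,\qquad F_{ij}=\partial_iA_j-\partial_jA_i+A_i\times A_j,\qquad B_i=\tfrac12\varepsilon_{ijk}F_{jk}.
$$

In the BPS limit, the static energy of the model of [14] is

$$
E=\int d^3x\left(\frac{|B|^2}{2M}+\frac M2|D\phi|^2\right),\qquad M=\frac{f(x)}{H^\alpha},\qquad H=|\phi| .
$$

We choose the sign in the BPS equation for which the hedgehog has charge $+1$,

$$
B_i=-MD_i\phi. \tag{2}
$$

Throughout, $\gamma\equiv\alpha-1>0$ and $b\equiv\beta+1>0$. The function $f$ is smooth and positive for $x\ne0$, and need not be radial. We assume that, for some $c_0,\delta>0$,

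$$
f=c_0r^\beta\,[1+O(r^\delta)]\quad(r\to0),\qquad \int_1^\infty\min_{|x|=r}f\;dr=\infty. \tag{3}
$$

This includes the power law, and also every smooth medium with a positive lower bound, for which $\beta=0$.

A *BPS solution* is a smooth finite-energy solution of (2) outside a finite set $\Sigma$ that contains the origin. We require $H>0$ outside $\Sigma$ and $H\to1$ uniformly at infinity. Nothing else is assumed at the points of $\Sigma$. The solution is *centered* if $\Sigma=\{0\}$.

Where the fields and $f$ are smooth, the equation $H^\alpha B=-fD\phi$ gives $|\nabla H|\le CH$ locally, so $H$ cannot reach zero. Every solution that is smooth away from the origin is therefore centered. For the same reason, demanding smoothness at the zeros would exclude even the known solutions with $f=1$. We use a weaker notion of regularity, based on the flux.

Write $\phi=Hn$ and $U=H^{-\gamma}$. The Bianchi identity and (2) give $D_i(MD_i\phi)=0$, whose component along $n$ is

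$$
-\nabla\cdot(f\nabla U)=\gamma fU\,|Dn|^2. \tag{4}
$$

The energy density of a solution is $\mathcal E=M|D\phi|^2=\nabla\cdot(HM\nabla H)$.

For $p\in\Sigma$, let $k_p$ be the degree of $n$ on small spheres around $p$. The total charge is $Q=\sum_pk_p$. The flux through such a sphere is

$$
\mathcal F_p(r)=-\oint n\cdot B_i\,dS_i=-\frac1\gamma\oint f\,\partial_rU\,dS. \tag{5}
$$

By (4) it is nondecreasing in $r$, so it has a limit $\mu_p\in[-\infty,\infty)$ as $r\to0$. We call $p$ *regular* if $\mu_p=0$, and a *Dirac point* if $\mu_p=4\pi k_p>0$. A *monopole* is a BPS solution with $Q\ne0$ whose points are all regular. For the hedgehog with gauge profile $K$ one has $\mathcal F_0=4\pi(1-K^2)$, so this definition includes all the solutions with $K(0)=1$ considered in [14].

Two relations drive the analysis. The first follows from 't Hooft's identity [2],

$$
n\cdot F_{ij}-n\cdot(D_in\times D_jn)=\partial_i(n\cdot A_j)-\partial_j(n\cdot A_i)-n\cdot(\partial_in\times\partial_jn).
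$$

Integrating it over a sphere on which $n$ has degree $k$ gives

$$
|4\pi k-\mathcal F|\le\frac12\oint|Dn|^2\,dS. \tag{6}
$$

For the second, multiply (4) by $\psi^2/U$, where $\psi$ is Lipschitz with compact support outside $\Sigma$. Integration by parts gives

$$
\gamma\int f|Dn|^2\psi^2+\int f\,|\nabla\psi-\psi\nabla\ln U|^2=\int f|\nabla\psi|^2. \tag{7}
$$

Near a regular point, (6) forces the average of $|Dn|^2$ to be at least about $2|k_p|/r^2$. Equation (7) says that this attractive inverse-square potential cannot exceed the Hardy threshold. In Appendix A we turn this observation into the following statement.

**Result 1.** *In any BPS solution, each $p\in\Sigma$ is either a Dirac point or a regular point. At a regular point,*

$$
8\gamma\,|k_p|\le b_p^2, \tag{8}
$$

*where $b_0=\beta+1$ and $b_p=1$ for $p\ne0$. Moreover,*

$$
\int d^3x\,fU|Dn|^2=4\pi\sum_{p\ \mathrm{regular}}k_p. \tag{9}
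$$

In particular, every monopole has $Q>0$ and $Dn\not\equiv0$.

To construct solutions, we take $f=f(r)$ and assume

$$
\int_1^\infty\frac{dr}{r^2f}<\infty. \tag{10}
$$

By the Cauchy-Schwarz inequality, this implies the second condition in (3). It is also necessary for a monopole to exist. Indeed, $-r^2f\,\partial_r\oint U\,d\Omega$ tends to $4\pi\gamma Q>0$ at infinity (Appendix A), while $U\to1$.

Let $n:S^2\to S^2$ be a rational map of degree $Q\ge1$, given by $R(z)$ in stereographic coordinates. In an oriented orthonormal frame on the unit sphere it satisfies $\partial_2n=n\times\partial_1n$. Its Jacobian is

$$
J=|\partial_1n|^2=\left[\frac{(1+|z|^2)\,|R'|}{1+|R|^2}\right]^2,\qquad \oint J\,d\Omega=4\pi Q .
$$

Consider the ansatz

$$
\phi=Hn,\qquad A=-(1-K)\,n\times dn-(\star du)\,n,\qquad K=e^{-u}, \tag{11}
$$

where $H$ and $u$ depend on all three coordinates. The gauge field has no radial component, and $\star du$ has components $(-\partial_2u,\partial_1u)$. For $n=\hat r$ and radial profiles, this is the hedgehog.

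Let $\Delta$ denote the Laplacian of the unit sphere. Direct computation gives $Dn=K\,dn$ and

$$
\begin{aligned}
F_{12}&=-[\Delta u+J(1-K^2)]\,n,\\
F_{r1}&=(\partial_2\partial_ru)\,n+(\partial_rK)\,\partial_2n,\\
F_{2r}&=(\partial_1\partial_ru)\,n+(\partial_rK)\,\partial_1n .
\end{aligned}
$$

Equation (2) therefore reduces to

$$
\partial_ru=fU,\qquad (\gamma-1)\,\partial_aU=0\quad(a=1,2),\qquad r^2f\,\partial_rU=-\gamma\,[\Delta u+J(1-K^2)]. \tag{12}
$$

We consider two ways of satisfying the middle condition:

1. $\alpha>1$ is arbitrary, $n=\hat r$, and $u$ is radial.
2. $\alpha=2$, and the rational map is arbitrary.

Introduce $s=\int_0^rf\,dr$, $\rho=rf$ and $q=\gamma J$. In both cases $U=u_s$, and (12) becomes a single scalar equation,

$$
\mathcal N[u]\equiv\rho^2u_{ss}+\Delta u+q\,(1-e^{-2u})=0. \tag{13}
$$

We impose $u_s>0$ and the boundary conditions, uniform in the angles,

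$$
u\to0\quad(s\to0),\qquad u_s\to1\quad(s\to\infty). \tag{14}
$$

Solvability is decided by the largest eigenvalue of $\Delta+2q$,

$$
\Lambda=\max_{\varphi\ne0}\frac{\oint(2q\varphi^2-|\nabla\varphi|^2)\,d\Omega}{\oint\varphi^2\,d\Omega}. \tag{15}
$$

For $q=J$, the operator $\Delta+2q$ is the one studied by Montiel and Ros [21]. We prove the following in Appendix B.

**Result 2.** *Let $f(r)$ satisfy (3) and (10). In either of the two cases above, (13)–(14) has a solution with $u_s>0$ if and only if*

$$
4\Lambda\le(\beta+1)^2. \tag{16}
$$

*When (16) holds, there is a solution that defines a centered monopole of charge $Q$ and energy $4\pi Q$, with $H$ nondecreasing along every ray and $H\to0$ at the origin.*

## III. Power-law inhomogeneous coupling

We now take $f=r^\beta$, so that $s=r^b/b$ and $\rho=bs$. The conclusions of subsection A use only Results 1 and 2. They hold equally for every radial medium satisfying (3) and (10).

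### A. Lines $\alpha>1$

For $\alpha>9/8$, the bound (8) forces $k_p=0$ at every regular point other than the origin. The whole charge of a monopole is then located at the origin, and

$$
Q\le\frac{(\beta+1)^2}{8(\alpha-1)}. \tag{17}
$$

For centered monopoles, (17) holds for all $\alpha>1$. The parabola in (1) is thus the first of a sequence of parabolas $\alpha=1+(\beta+1)^2/(8Q)$, each of which excludes a charge sector.

If $8\gamma>\max\{1,b^2\}$, every regular point has degree zero. The sum rule (9) then gives $Dn\equiv0$, so every BPS solution is Abelian. Neither this conclusion nor (17) requires the medium to be radial.

Conversely, for $n=\hat r$ we have $q=\gamma$ and $\Lambda=2\gamma$. Result 2 provides a unit-charge monopole whenever $8\gamma\le b^2$, including equality. The outcome is summarized below.

| Region | Monopoles |
|---|---|
| $1<\alpha\le1+b^2/8$ | They exist. For $\alpha>9/8$, all of them obey (17). |
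| $\alpha>\max\{9/8,\ 1+b^2/8\}$ | None exist, and every BPS solution is Abelian. |
| $1+b^2/8<\alpha\le9/8$ | No centered monopole exists. |

The last region is empty for $\beta\ge0$. Hence, *for $\beta\ge0$ and $\alpha>1$, a monopole of some charge and shape exists if and only if $\alpha\le1+(\beta+1)^2/8$.* For centered monopoles, the same equivalence holds for every $\beta>-1$.

### B. The line $\beta=0$

In the homogeneous medium $f=1$ of [7], we can list all BPS solutions with $\alpha>9/8$. Since $Dn=0$, the function $U$ is positive and harmonic outside $\Sigma$. Bôcher's theorem and the values of the fluxes give

$$
H=\left(1+\gamma\sum_p\frac{k_p}{|x-p|}\right)^{-1/\gamma},\qquad k_p\in\{0,1,2,\dots\}. \tag{18}
$$

Every such function occurs. Choose any $n$ with the degrees $k_p$ and set $A=-n\times dn+a\,n$. Equation (2) then prescribes $da$ to be a closed two-form with vanishing periods. The one-form $a$ therefore exists, and the solution is unique up to gauge. Its energy is $4\pi Q$, since $H\to0$ at each Dirac point.

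These are finite-mass Dirac multimonopoles of the kind constructed in [9]. Result 1 shows that for $\alpha>9/8$ there are no other BPS solutions.

### C. The line $\alpha=2$

Here Result 2 applies to every rational map, with $q=J$. The following converse is proved in Appendix C.

**Result 3.** *For $M=r^\beta/H^2$, every centered monopole is gauge equivalent to (11), with $n$ a rational map and $u$ a solution of (13)–(14).*

Let $\Lambda_Q$ be the minimum of (15), with $q=J$, over rational maps of degree $Q$. Appendix C also shows that this minimum is attained. Results 2 and 3 then determine the existence domain in each charge sector:

$$
\text{a centered monopole of charge }Q\text{ exists}\iff\beta+1\ge2\sqrt{\Lambda_Q}. \tag{19}
$$

A constant test function in (15) gives $\Lambda\ge2Q$, with equality only if $J$ is constant. Thus $\Lambda_1=2$. For $Q\ge2$ the Jacobian vanishes at the branch points, so $\Lambda_Q>2Q$.

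In the other direction, $\Lambda\le2\max J$. For $R=z^Q$ and $|z|=e^t$,

$$
J=\frac{Q^2\cosh^2t}{\cosh^2Qt}\le Q^2,
$$

so a monopole of charge $Q$ exists whenever $\beta+1\ge2\sqrt2\,Q$.

For large charges, more evenly distributed maps do better. Barrett and Eremenko [22, Theorem 1] proved that there is an absolute constant $C_0$ such that, for every $Q\ge2$, some rational map of degree $Q$ has $\max\sqrt J\le C_0\sqrt Q$. Necessarily $C_0\ge1$, and we obtain

$$
2Q\le\Lambda_Q\le2C_0^2\,Q. \tag{20}
$$

Every charge up to $(\beta+1)^2/(8C_0^2)$ therefore occurs, and none above $(\beta+1)^2/8$. On this line, the general bound (17) is sharp up to an absolute factor.

The rational map is a physical datum of the solution, because $r^2|Dn|^2\to2J$ at the origin. Two maps with the same Jacobian differ by an isometry of the target, that is, by a global gauge rotation. For $\beta+1>2\sqrt{\Lambda_Q}$, condition (16) holds on a nonempty open set of maps. We thus obtain gauge-inequivalent monopoles labeled by $4Q-1$ real parameters, none of which is spherically symmetric unless $J\equiv1$.

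This parameter count agrees with the rational map description of canonical monopoles [23]. Here, however, the Higgs zero cannot move, and the parameters describe the angular shape of the core. We do not classify the functions $u$ belonging to a given map. They are not unique even for $n=\hat r$, as shown in [14].

## IV. Conclusion

We have shown that the parabola of [14] comes from a Hardy inequality that holds for fields and media without symmetry. For $\alpha>9/8$ this inequality pins monopoles to the origin and bounds their charge. Beyond both $9/8$ and the parabola, it leaves only Abelian solutions. In radial media the threshold is attained, and it depends only on the exponent $\beta$ at the origin.

For $M=r^\beta/H^2$, we reduced all centered monopoles to a rational map and one scalar equation. This gave the exact existence condition (19), non-spherical solutions of every charge for large enough $\beta$, and a maximal charge of order $(\beta+1)^2$.

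Three questions remain open. We have not decided whether off-center monopoles exist for $-1<\beta<0$ and $1+(\beta+1)^2/8<\alpha\le9/8$. Our construction of higher charges is limited to $\alpha=2$. Finally, singular solutions whose Higgs field vanishes on an infinite set lie outside our analysis.

## Appendix A: Asymptotics

### 1. Near a point of $\Sigma$

Let $r=|x-p|$, so that $f=[c_p+o(1)]\,r^{b_p-1}$ with $c_p>0$. Let $\mathcal A_r$ be the shell between the radii $r$ and $2r$. Below, $c$ and $C$ are positive constants independent of small $r$.

By (4), $U$ is a positive supersolution of an operator that is uniformly elliptic on each rescaled shell. The weak Harnack inequality [24, Theorem 8.18], applied with exponent $2$ along a chain of balls, gives

$$
\int_{\mathcal A_r}U^2\le C\,r^3\Big(\inf_{\mathcal A_r}U\Big)^2. \tag{A1}
$$

Equation (7) implies $\int f\psi^2|\nabla\ln U|^2\le4\int f|\nabla\psi|^2$. Taking for $\psi$ a cutoff equal to one on $\mathcal A_r$, we find

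$$
\int_{\mathcal A_r}|\nabla\ln U|^2\le Cr. \tag{A2}
$$

Suppose first that $\mu_p\ne0$, so that $|\mathcal F_p|\ge c$ for small $r$. Integrating (5) across the shell and using the Cauchy-Schwarz inequality with (A1) and (A2),

$$
cr\le\int_{\mathcal A_r}fU\,|\nabla\ln U|\le C\,r^{b_p+1}\inf_{\mathcal A_r}U .
$$

Hence $U\ge c\,r^{-b_p}$, and in particular $U\to\infty$ at $p$.

Fix a small sphere around $p$ and a regular value $T$ of $U$ larger than its maximum on that sphere. The part of the ball where $U<T$ stays away from $p$. Integrating (4) over it gives

$$
\mathcal F_p(r)=\int_{U<T}fU|Dn|^2+\frac1\gamma\int_{U=T}f|\nabla U|\,dS\ge0 .
$$

Thus $\mu_p$ is finite and positive, and $fU|Dn|^2$ is integrable near $p$. Since $fU\ge c/r$,

$$
\int_0\frac{dr}{r}\oint|Dn|^2\,dS<\infty .
$$

The surface integral must therefore tend to zero along some sequence of radii. By (6), $\mu_p=4\pi k_p$, and $p$ is a Dirac point.

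Suppose now that $\mu_p=0$. Then (6) gives $\oint|Dn|^2dS\ge8\pi|k_p|-o(1)$. Insert $\psi=r^{-b_p/2}\chi(t)$ in (7), with $t=\ln r$ and $\chi$ compactly supported. Translating the support of $\chi$ to $t\to-\infty$, we obtain

$$
8\pi\gamma|k_p|\int\chi^2\,dt\le4\pi\int\Big(\chi'^2+\frac{b_p^2}{4}\chi^2\Big)dt. \tag{A3}
$$

Dilating $\chi$ makes $\int\chi'^2/\int\chi^2$ arbitrarily small. This proves (8).

### 2. Near infinity

Since $H\to1$ and the energy is finite, $f|Dn|^2$ is integrable outside a large ball. By the second condition in (3), $\oint|Dn|^2dS\to0$ along a sequence of large spheres. The flux is monotone, so (6) shows that it tends to $4\pi Q$.

Integrating (4) over the complement of $\Sigma$ now gives

$$
4\pi Q=\sum_p\mu_p+\int fU|Dn|^2 .
$$

The Dirac points contribute equally to both sides, which leaves (9).

## Appendix B: Auxiliary scalar problem

Let $\varphi>0$ be the eigenfunction of $\Delta+2q$ with eigenvalue $\Lambda$.

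For the necessity of (16), note that $\gamma|Dn|^2=2qe^{-2u}/r^2$, with $u\to0$ uniformly at the origin. Insert $\psi=r^{-b/2}\chi(\ln r)\varphi$ in (7), and translate and dilate $\chi$ as in (A3). The result is $\Lambda\le b^2/4$.

In the rest of this appendix we assume (16). From (3) and (10),

$$
\rho=bs\,[1+O(s^{\delta/b})]\quad(s\to0),\qquad\int^\infty\rho^{-2}\,ds<\infty .
$$

### 1. A barrier

Choose $0<\kappa<\delta/b$ and set $y=s^{1/2}-s^{1/2+\kappa}$. Then $y''=-y/(4s^2)-\kappa^2s^{\kappa-3/2}$, so

$$
\rho^2y''+\Lambda y\le-b^2\kappa^2s^{1/2+\kappa}[1+o(1)]+O(s^{1/2+\delta/b})<0
$$

on some interval $(0,s_0]$ with $s_0<1$. Since $1-e^{-2u}\le2u$, we have $\mathcal N[Cy\varphi]<0$ there for every $C>0$.

For large $s$ we use a radial function $\sigma$ with

$$
\sigma'(s)=1+(1+\max q)\int_s^\infty\rho^{-2}\,ds' .
$$

It satisfies $\mathcal N[\tau\sigma]<0$ for all $\tau\ge1$, whatever its additive constant.

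Pick $s_1<s_0$ with $2y(s_1)\max\varphi<y(s_0)\min\varphi$, and set $\sigma(s_1)=2Cy(s_1)\max\varphi$. For large $C$, we then have $Cy\varphi<\sigma$ at $s_1$ and $Cy\varphi>\sigma$ at $s_0$. Define the positive continuous barrier

$$
\bar u=\begin{cases}Cy\varphi,&s\le s_1,\\ \min\{Cy\varphi,\sigma\},&s_1\le s\le s_0,\\ \sigma,&s\ge s_0.\end{cases}
$$

### 2. The truncated problem

For $\epsilon<s_1$ and $L>s_0$, we solve (13) on $[\epsilon,L]\times S^2$ with $u(\epsilon)=0$ and $u_s(L)=1$ by monotone iteration [25]. Start from $u_0=s-\epsilon$ and solve

$$
-(\rho^2\partial_s^2+\Delta)u_{j+1}=q(1-e^{-2u_j})
$$

with these boundary conditions. By the maximum principle, the sequence increases and stays below $\sigma(s)-\sigma(\epsilon)$. By elliptic regularity, it converges to a smooth solution $u\ge s-\epsilon$. This solution is radial if $q$ is constant.

We claim that $u\le\bar u$. Otherwise $\tau=\max(u/\bar u)>1$, and $\tau\bar u$ touches $u$ from above at a point with $s>\epsilon$. One of the smooth functions $\tau Cy\varphi$ and $\tau\sigma$ then touches $u$ from above at the same point. If $s<L$, this function has $\mathcal N\ge\mathcal N[u]=0$ there, which is impossible. If $s=L$, it has radial derivative at most one, contradicting $\tau\sigma'>1$.

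Next we show that $u$ is concave in $s$. Set

$$
w=-\rho^2u_{ss}=\Delta u+q(1-e^{-2u}),\qquad\mathcal L=\rho^2\partial_s^2+\Delta+2qe^{-2u}.
$$

Differentiating the second expression for $w$ twice in $s$, and using (13), gives

$$
\mathcal Lw=-4\rho^2qe^{-2u}u_s^2\le0,\qquad\mathcal Lu=-qe^{-2u}(e^{2u}-1-2u)\le0 .
$$

On the boundary, $w(\epsilon)=0$ and $w_s(L)=2qe^{-2u}\ge0$. The ratio $w/u$ is continuous up to $s=\epsilon$, because $u_s(\epsilon)\ge1$.

Suppose that $\lambda=\max(-w/u)>0$. Then $\xi=w+\lambda u$ satisfies

$$
\xi\ge0,\qquad(\rho^2\partial_s^2+\Delta)\xi\le0,\qquad\xi_s(L)>0 .
$$

The strong maximum principle and Hopf's lemma give $\xi>0$ for $s>\epsilon$ and $\xi_s(\epsilon)>0$. So $\xi/u$ has a positive minimum, contrary to the definition of $\lambda$. Hence $w\ge0$, and $u_s\ge1$ follows from the condition at $L$.

### 3. Removing the cutoffs

Let $\epsilon\to0$ and $L\to\infty$. By interior elliptic estimates, a subsequence converges smoothly on compact sets to a solution of (13) with

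$$
s\le u\le\bar u,\qquad u_{ss}\le0,\qquad u_s\ge1 .
$$

Thus $u=O(s^{1/2})$ at the origin. Concavity gives $1\le u_s\le u/s\le\bar u/s$, and the last quantity tends to one at infinity. This proves (14), and also shows that $H=u_s^{-1/\gamma}$ is nondecreasing along rays.

Since $u\ge s$, averaging (13) gives $\partial_s\oint U\,d\Omega\le-c/s$ for small $s$. The average of $U$ therefore diverges at the origin. By (A1), $U\to\infty$ uniformly, so $H\to0$.

Finally, $r^2M\partial_rH=w/\gamma\ge0$ and

$$
\mathcal F_0=\frac1\gamma\oint w\,d\Omega=\oint J(1-e^{-2u})\,d\Omega .
$$

This tends to $0$ at the origin and to $4\pi Q$ at infinity. The origin is therefore regular, and the energy is $E=\gamma^{-1}\big[\oint Hw\,d\Omega\big]_0^\infty=4\pi Q$.

## Appendix C: Completeness of the rational map ansatz

Consider a centered monopole with $\alpha=2$ and $f=r^\beta$, so that $U=1/H$.

### 1. Vanishing of the radial derivative

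We work in the cone metric $g=f^2dx^2=ds^2+b^2s^2d\Omega^2$. In this subsection, frames, norms and volumes refer to $g$. With $Y=Dn$, Eq. (2) reads

$$
F_{ij}=\varepsilon_{ijk}(\partial_kU\,n-UY_k), \tag{C1}
$$

and (7) gives $\int|Y|^2\psi^2\le\int|\nabla\psi|^2$.

The function $1/s$ is harmonic, so the minimum principle applied to $U+\epsilon/s$ shows that $U\ge1$. The sum rule (9) then gives

$$
\int|Y|^2\le\int U|Y|^2=4\pi Q. \tag{C2}
$$

On isovectors orthogonal to $n$, let $\nabla$ be the projection of $D$ orthogonal to $n$, coupled to the Levi-Civita connection. The relation $[D_i,D_j]n=F_{ij}\times n$ and the transverse part of the Bianchi identity give

$$
\nabla_iY_j-\nabla_jY_i=\varepsilon_{ijk}\,U\,n\times Y_k,\qquad\nabla_iY_i=0. \tag{C3}
$$

On an isovector $V$ orthogonal to $n$, the curvature of $\nabla$ is

$$
[\nabla_i,\nabla_j]V=\varepsilon_{ijk}\partial_kU\,n\times V+(Y_j\cdot V)Y_i-(Y_i\cdot V)Y_j .
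$$

Apply $\nabla_i$ to the first equation in (C3) and commute derivatives. The two terms containing the gradient of $U$ are $\varepsilon_{ijk}(\partial_kU\,n\times Y_i+\partial_iU\,n\times Y_k)$, and they cancel. What remains is

$$
\nabla^2Y_j=\mathrm{Ric}_{jk}Y_k+U^2Y_j+(Y_j\cdot Y_i)Y_i-|Y|^2Y_j. \tag{C4}
$$

On a cone, the dilation field $X=s\,\partial_s$ satisfies $\nabla_iX_j=\delta_{ij}$ and $\mathrm{Ric}_{jk}X_j=0$. For $\zeta=X_jY_j=sD_sn$, we thus have $\nabla^2\zeta=X_j\nabla^2Y_j$, and (C4) implies

$$
\zeta\cdot\nabla^2\zeta\ge(U^2-|Y|^2)\,|\zeta|^2 .
$$

For a cutoff $\eta$, integration by parts gives

$$
\int|\nabla(\eta\zeta)|^2\le\int|\nabla\eta|^2|\zeta|^2+\int(|Y|^2-U^2)\,\eta^2|\zeta|^2 .
$$

By (7) with $\psi=\eta|\zeta|$ and Kato's inequality, the left side is at least $\int|Y|^2\eta^2|\zeta|^2$. Therefore

$$
\int U^2\eta^2|\zeta|^2\le\int|\nabla\eta|^2s^2|Y|^2 .
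$$

Take $\eta=1$ on $[\epsilon,1/\epsilon]$, supported in $[\epsilon/2,2/\epsilon]$, with $s|\nabla\eta|\le C$. By (C2), the right side tends to zero with $\epsilon$. Hence $D_sn\equiv0$.

### 2. Recovering the rational map

In the radial gauge $A_s=0$, the field $n$ is now independent of $s$. We can write $A=-n\times dn+a\,n+n\times Y$, with $a=n\cdot A$. From here on, the indices $1,2$ refer to the unit sphere.

Equation (C3) gives

$$
\partial_sY_1=U\,n\times Y_2,\qquad\partial_sY_2=-U\,n\times Y_1 .
$$

The combination $Z=Y_2-n\times Y_1$ obeys $\partial_sZ=UZ$, so it grows at least like $e^s$ unless it vanishes. By (C2), $Z=0$.

It follows that $\partial_sY=-UY$. The component of (C1) along $n$ also gives $\partial_sa=-\star dU$. With $v=\int_s^1U\,ds'$, we obtain

$$
Y(s)=e^vY(1),\qquad a(s)=a(1)+\star dv. \tag{C5}
$$

By 't Hooft's identity, the remaining equation $n\cdot F_{12}=b^2s^2U_s$ becomes

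$$
\Delta v+h+J_1e^{2v}=b^2s^2U_s. \tag{C6}
$$

Here $h=\star da(1)-n\cdot(\partial_1n\times\partial_2n)$ and $J_1=|Y_1(1)|^2$ are smooth functions on $S^2$. Since $Q>0$, (C2) shows that $J_1\not\equiv0$.

As $s\to0$, the function $v$ increases to a limit $v_0$. By (C2),

$$
\oint J_1(e^{2v_0}-1)\,d\Omega=\int_0^1ds\oint2UJ_1e^{2v}\,d\Omega<\infty .
$$

On each small dyadic shell, (A1) bounds the integral of $U$ by a constant times the integral of $UJ_1$. Summing over shells gives $\int_0^1ds\oint U\,d\Omega<\infty$. Thus both $v_0$ and $J_1e^{2v_0}$ are integrable on $S^2$.

Average (C6) in $s$ against $\epsilon^{-1}\chi(s/\epsilon)$, where $\chi\ge0$ is smooth, is supported in $(1,2)$ and has unit integral. After an integration by parts, the right side is bounded by $C\int_\epsilon^{2\epsilon}U\,ds$, which tends to zero in $L^1(S^2)$. In the sense of distributions, we get

$$
\Delta v_0+h+J_1e^{2v_0}=0. \tag{C7}
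$$

Brezis and Merle [26] showed that in two dimensions, if $v_0$ and $\Delta v_0$ are locally integrable, then so is $e^{p|v_0|}$ for every finite $p$. Elliptic regularity now shows that $v_0$ agrees almost everywhere with a smooth function, which we again denote by $v_0$.

Let $A^0$ be the connection on $S^2$ obtained by putting $v=v_0$ in (C5). The component of its curvature along $n$ vanishes by (C7). The transverse component is determined by $\nabla_1Y_2-\nabla_2Y_1$, which vanishes for $A(1)$ by (C3). Because $Y_2=n\times Y_1$, the substitution (C5) only multiplies this expression by $e^{v}$. Hence $A^0$ is flat, and an $s$-independent gauge transformation sets it to zero.

In this gauge $dn=e^{v_0}Y(1)$, so $\partial_2n=n\times\partial_1n$. Thus $n$ is a rational map of degree $Q$. By (C5), the fields have the form (11) with $u=v_0-v\ge0$, and so $u$ solves (13).

It remains to check (14). At infinity, $u_s=U\to1$. At the origin, $u\to0$ in $L^1(S^2)$. In the variable $t=\ln s$, Eq. (13) is a uniformly elliptic linear equation for $u$ with the bounded potential $J(1-e^{-2u})/u$. Harnack's inequality [24, Theorem 8.20] therefore makes the convergence uniform. This proves Result 3.

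### 3. The minimum $\Lambda_Q$

Take a minimizing sequence of rational maps of degree $Q$, and suppose that $m_j=\max J_j\to\infty$. Rescale the domain by $\sqrt{m_j}$ about a maximum point. The rescaled maps have bounded derivatives, so a subsequence converges to a nonconstant holomorphic map of the plane. Hence there are discs of radius $m_j^{-1/2}$ on which $\int J_j\ge c>0$.

Let $\varphi$ equal one on such a disc and decrease logarithmically to zero at radius $Nm_j^{-1/2}$. For a large fixed $N$,

$$
\oint|\nabla\varphi|^2\to\frac{2\pi}{\ln N}<c,\qquad\oint\varphi^2\to0 .
$$

Then (15) gives $\Lambda\to\infty$, a contradiction. The maps are therefore uniformly Lipschitz. A subsequence converges smoothly to a rational map of degree $Q$, which attains $\Lambda_Q$.
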